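\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Da}{\mathcal{D}_a^{\lambda}(\mathbb{C}_+)}
\newcommand{\oD}{\overline{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Frequencies of universal Dirichlet series]{A characterization of the frequencies of universal general Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

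\begin{abstract}
We determine the frequencies $(\lambda_n)$ for which some series $\sum a_ne^{-\lambda_ns}$, absolutely convergent in $\{\Re(s)>0\}$, has universal partial sums on $\{\Re(s)\le0\}$. Such a series exists if and only if the part of $\bigcup_n[\lambda_n,\lambda_n+e^{-\lambda_n}]$ lying in $[0,r]$ has logarithmic capacity asymptotic to $r/4$ along some sequence $r\to\infty$. Only the sufficient condition $\lambda_{n+1}-\lambda_n\to0$ was known. We also give necessary and sufficient conditions for every vertical strip and every vertical line in the closed left half-plane, for Riesz typical means, and for restricted universality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda=(\lambda_n)$ be a \emph{frequency}, that is, a strictly increasing unbounded sequence of nonnegative numbers. We consider general Dirichlet series and their partial sums,
\[
f(s)=\sum_{n\ge1}a_ne^{-\lambda_ns},\qquad D_N(f)(s)=\sum_{n=1}^Na_ne^{-\lambda_ns}.
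\]
Write $\C_+=\{\Re(s)>0\}$ and $\C_-=\{\Re(s)<0\}$. The series which converge absolutely in $\C_+$ form a Fr\'echet space $\Da$ for the norms $\|f\|_\sigma=\sum|a_n|e^{-\lambda_n\sigma}$, $\sigma>0$. For a compact set $K$, we denote by $A(K)$ the space of functions continuous on $K$ and holomorphic in its interior. We call $f$ \emph{universal on} $X\subset\C$ if, whenever $K\subset X$ is compact with connected complement and $g\in A(K)$, a subsequence of $(D_N(f))$ tends to $g$ uniformly on $K$.

This notion comes from Nestoridis' theorem on Taylor series \cite{Nes}. Bayart \cite{Bay} carried it over to ordinary Dirichlet series ($\lambda_n=\log n$), with a restriction on the compact sets. Aron, Bayart, Gauthier, Maestre and Nestoridis \cite{ABGM} removed the restriction. We refer to \cite{BGNP} for the abstract theory, and to \cite{GM} for a potential-theoretic study of the boundary behavior of these series. Recently Mouze \cite[Theorems 2.4 and 2.5]{Mou} proved that $\Da$ contains series universal on $\overline{\C_-}$ as soon as $\lambda_{n+1}-\lambda_n\to0$, and noted that it contains none when $\lambda_n=n$. To our knowledge this is the most general existence result so far.

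Here we find the exact condition. Set
\[
J_n=[\lambda_n,\lambda_n+e^{-\lambda_n}],\qquad E=\bigcup_{n\ge1}J_n,
\]
and let $\capa$ denote logarithmic capacity, so that $\capa([0,r])=r/4$. We prove in Theorem \ref{halfplane} that $\Da$ contains a series universal on $\overline{\C_-}$ if and only if
\begin{equation}\tag{C}\label{C}
\limsup_{r\to\infty}\frac{\capa(E\cap[0,r])}{r}=\frac14 .
\end{equation}
When \eqref{C} holds, universality is generic. When it fails, no series with frequency $\lambda$ that converges at some point is universal on any left half-plane.

The half-plane is one case of a result on vertical strips (Theorem \ref{main}). We attach to $\lambda$ a density $\gamma(\lambda)\in[0,1]$, equal to $1$ exactly when \eqref{C} holds. For $0\le\alpha<\beta\le\infty$, some series in $\Da$ is universal on $\{-\beta\le\Re(s)\le-\alpha\}$ if and only if
\[
\gamma(\lambda)\ge1-\alpha/\beta .
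\]
In particular a strip adjacent to the imaginary axis, however thin, requires the same condition as the whole half-plane. For a vertical line the criterion is different, and is of Beurling--Malliavin type.

The following cases, treated in Subsection \ref{ex}, illustrate \eqref{C}.
\begin{enumerate}[(a)]
\item If $\lambda_{n+1}-\lambda_n$ has a limit, then \eqref{C} holds exactly when this limit is $0$.
\item Condition \eqref{C} is compatible with $\limsup\lambda_{n+1}/\lambda_n=\infty$, and also with $\dist(\lambda_n,\mathbb{N})\to0$.
\item It can fail for a frequency with bounded gaps and an exponentially growing counting function.
\end{enumerate}

As in \cite{ABGM,Mou}, duality turns the problem into one about entire functions of exponential type which are exponentially small along $\lambda$. We have to decide exactly when such functions exist. Our conditions are modeled on two classical ones for zeros: the logarithmic block density of Malliavin and Rubel \cite{MR}, and the long families of intervals of Beurling and Malliavin \cite{BM2}. The difference is that we measure $E$ by capacity instead of counting points.

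Section \ref{existence} contains the results on entire functions and the two existence theorems. Section \ref{applications} gives examples, and then finds the exact range of frequencies for the other two phenomena studied in \cite{Mou}, universality of Riesz typical means and restricted universality.

\section{Existence of universal general Dirichlet series}\label{existence}

Throughout, $z=x+iy$, $x^+=\max(x,0)$, and $D(z,\rho)$ and $\oD(z,\rho)$ are the open and closed discs. The letters $C$ and $T$ denote constants which may change from line to line.

\subsection{Capacity conditions}

We use standard facts from \cite[Chapters 3--5]{Ran}. A compact set $K\subset\R$ of Lebesgue measure $|K|$ satisfies $\capa K\ge|K|/4$. Let $K$ be a finite union of compact intervals and points, with $\capa K>0$, and let $\mu_K$ be its equilibrium measure. The Green function
\begin{equation}\label{green}
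g_K(z)=\int\log|z-t|\,d\mu_K(t)-\log\capa K
\end{equation}
is continuous, subharmonic and nonnegative. It vanishes on the nondegenerate components of $K$, is harmonic elsewhere, and decreases when $K$ increases.

For a compact interval $I$ of positive length, put
\[
L(I)=\log\frac{|I|}{\capa(E\cap I)}\in[\log4,+\infty].
\]
Given $q>1$ and $\Theta>0$, let $I_j=[q^j,q^{j+1}]$ and $H(q,\Theta)=\{j\ge0:L(I_j)\le\Theta\}$. The upper Banach density of a set $H$ of nonnegative integers is $d^*(H)=\lim_N N^{-1}\max_{i\ge0}\#(H\cap[i,i+N))$. We define
\[
\gamma(\lambda)=\lim_{\Theta\to\infty}\ \limsup_{q\to1^+}\ d^*(H(q,\Theta)),
\]
the outer limit being nondecreasing. For vertical lines we need the following condition.
\begin{itemize}
\item[(BM)] For every $M>0$ there are pairwise disjoint intervals $Y_k=[x_k,x_k+\ell_k]\subset[1,\infty)$ such that $M\ell_kL(Y_k)\le x_k$ for all $k$ and $\sum_k(\ell_k/x_k)^2=\infty$.
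\end{itemize}

We start with a two-constant estimate.

\begin{lemma}\label{twoconst}
Let $q=1+\delta\in(1,5/4]$, $j\in H(q,\Theta)$, $r=q^j$ and $m,M\ge0$. Let $v$ be subharmonic in $\C$, with $v\le M$ on $\oD(r,r)$ and $v\le m$ on the nondegenerate components of $E\cap I_j$. Then
\[
v\le m+\omega M\ \text{ on }\oD(r,2\delta r),\qquad\text{where }\ \omega=\omega(q,\Theta)=\frac{\Theta+\log3}{\log(1/\delta-1)}.
\]
\end{lemma}

\begin{proof}
Let $K=E\cap I_j$, so that $e^{-\Theta}\delta r\le\capa K\le\delta r$. By \eqref{green}, $g_K\ge\log(1/\delta-1)$ on the circle $|z-r|=r$, and $g_K\le\Theta+\log3$ on $\oD(r,2\delta r)$. The maximum principle gives $v\le m+Mg_K/\log(1/\delta-1)$ on $D(r,r)$.
\end{proof}

Note that $\omega(q,\Theta)\to0$ as $q\to1$ with $\Theta$ fixed.

\begin{proposition}\label{Cgamma}
Condition \eqref{C} holds if and only if $\gamma(\lambda)=1$.
\end{proposition}

\begin{proof}
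Assume \eqref{C}, and choose $r_k\to\infty$ such that the sets $K_k=r_k^{-1}(E\cap[0,r_k])$ satisfy $\capa K_k\to1/4$. The energies of the measures $\mu_k=\mu_{K_k}$ tend to $\log4$. By lower semicontinuity of the energy and uniqueness of the equilibrium measure, $\mu_k$ tends weakly to the arcsine law $\mu$ of $[0,1]$.

Let $I=[t_1,t_2]\subset(0,1/2]$ with $t_1<t_2\le2t_1$. The kernel $\log(1/|t-t'|)$, multiplied by the indicator of $[0,1]^2\setminus I^2$, is nonnegative and lower semicontinuous. Since the total energies converge, it follows that
\[
\limsup_k\iint_{I^2}\log\frac1{|t-t'|}\,d\mu_k\,d\mu_k\le\iint_{I^2}\log\frac1{|t-t'|}\,d\mu\,d\mu .
\]
Moreover $\mu_k(I)\to\mu(I)$, and $\mu/\mu(I)$ has density at most $\sqrt2/|I|$ on $I$. Hence
\[
\limsup_k\log\frac{|I|}{\capa(K_k\cap I)}\le2\int_0^1\!\!\int_0^1\log\frac1{|t-t'|}\,dt\,dt'=3 .
\]
Fix $q\in(1,2]$ and $\eps>0$. There is a finite family of such intervals $I$ such that every $[t,qt]\subset[\eps,1/2]$ contains a member of at least half its length. So for large $k$, every $I_j\subset[\eps r_k,r_k/2]$ satisfies $L(I_j)\le4+\log2<5$. Thus $H(q,5)$ contains arbitrarily long runs of consecutive integers, and $\gamma(\lambda)=1$.

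Conversely, assume $\gamma(\lambda)=1$ and let $0<\eps<1/2$. Choose $\Theta$, and then $q\le5/4$, such that $H=H(q,\Theta)$ satisfies $d^*(H)>1-\eps$ and $\omega(q,\Theta)<\eps$. Let $V_n$ be the union of the $I_j$ with $j\in H$ and $j<n$. Summing geometric series, we get
\[
\sum_{n=i+1}^{i+N}q^{-n}|V_n|\ge\sum_{j\in H\cap[i,i+N)}(1-q^{j-i-N})\ge\#(H\cap[i,i+N))-\frac1{q-1}.
\]
Therefore $|V_n|>(1-\eps)q^n$ for infinitely many $n$. For such an $n$, write $r=q^n$, $V=V_n$, $K=E\cap[0,r]$ and $L=L([0,r])$. We have $g_K\le L+\log3$ on $\oD(0,2r)$, so Lemma \ref{twoconst} gives $g_K\le\eps(L+\log3)$ on $V$. By Fubini's theorem and $\capa V\ge|V|/4$,
\[
\eps(L+\log3)\ge\int g_K\,d\mu_V=\int g_V\,d\mu_K+\log\frac{\capa V}{\capa K}\ge L+\log\frac{1-\eps}4 .
\]
Letting $\eps\to0$ yields $\liminf_{r\to\infty}L([0,r])=\log4$, which is \eqref{C}.
\end{proof}

\subsection{Entire functions which are small along a frequency}

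For $w\ge0$, let $\mathcal E_w$ be the set of entire functions $F\not\equiv0$ such that $|F(z)|\le Ce^{wx^++T|y|}$ on $\C$ for some $C$ and $T$. The next lemma is a classical consequence of Carleman's formula (compare \cite{MR}). We include a short proof.

\begin{lemma}\label{carleman}
If $F\not\equiv0$ is entire of exponential type, there is a constant $C$ such that
\[
\int_r^R\frac{\log|F(t)F(-t)|}{t^2}\,dt\ge-C\qquad(1\le r\le R).
\]
\end{lemma}

\begin{proof}
By Hadamard's theorem, $|F(t)F(-t)|\ge ct^{2m}\prod_k|1-t^2/\rho_k^2|$ for $t>0$. Here $c>0$, $m\ge0$, and the $\rho_k$ are the moduli of the nonzero zeros of $F$, so that $\#\{k:\rho_k\le t\}\le Ct$. The function $\Phi(u)=\int_0^ut^{-2}\log|1-t^2|\,dt$ is nonpositive and tends to $0$ at infinity. It satisfies $|\Phi(u)|\le Cu$ for $u\le1$ and $|\Phi(u)|\le Cu^{-1}\log(eu)$ for $u\ge1$. The $k$th factor contributes $\rho_k^{-1}(\Phi(R/\rho_k)-\Phi(r/\rho_k))\ge\rho_k^{-1}\Phi(R/\rho_k)$ to the integral. Finally,
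\[
\sum_k\frac{|\Phi(R/\rho_k)|}{\rho_k}\le\frac CR\sum_{\rho_k\le R}\log\frac{eR}{\rho_k}+CR\sum_{\rho_k>R}\rho_k^{-2}=O(1).\qedhere
\]
\end{proof}

\begin{proposition}\label{unique}
Let $w\ge0$ and $A>0$. Suppose that some $F\in\mathcal E_w$ satisfies $F(\lambda_n)=O(e^{-A\lambda_n})$. Then $\gamma(\lambda)\le w/(w+A)$. If $w=0$, then moreover {\rm(BM)} fails.
\end{proposition}

\begin{proof}
After dividing $F$ by a constant, we have $|F(z)|\le e^{wx^++T|y|}$, and $G(z)=e^{Az}F(z)$ satisfies $|G(\lambda_n)|\le1$ for all $n$. Also $|G(z)|\le e^{\tau|z|}$ with $\tau=w+A+T$. Fix $\Theta$, and let $q=1+\delta\le5/4$ be so close to $1$ that $2\tau\omega\le1/2$.

Let $j\in H=H(q,\Theta)$ be so large that $r=q^j$ satisfies $\delta r\ge2$; in particular $r\ge8$. Let $m_1$ be the maximum of $\log|G|$ on $\oD(r,2\delta r)$. Cauchy's estimate gives $|G'|\le e^{m_1}$ on $[r-1,r+\delta r]$. A point $t\in E\cap I_j$ lies in some $J_n$ with $\lambda_n\ge r-1$, so $|G(t)|\le1+e^{m_1+1-r}$. By Lemma \ref{twoconst},
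\[
m_1\le\log2+(m_1+1-r)^++2\tau\omega r .
\]
If $m_1+1-r$ were positive, we would get $r\le1+\log2+r/2$, which is false. Hence $m_1\le\log2+2\tau\omega r$, and
\[
\log|F(t)F(-t)|\le(2\tau\omega-A)t+\log2\qquad(t\in I_j).
\]
For every $t>0$ we also have $\log|F(t)F(-t)|\le wt$. Lemma \ref{carleman} on $[q^i,q^{i+N}]$ now gives
\[
wN-(w+A-2\tau\omega)\,\#(H\cap[i,i+N))\ge-C,
\]
with $C$ independent of $i$ and $N$. Thus $(w+A-2\tau\omega)d^*(H)\le w$. Letting $q\to1$ and then $\Theta\to\infty$ proves the first assertion.

Suppose that $w=0$. Replacing $F$ by a power of $F$, we may assume $A\ge1$. Since $F'$ is bounded on $\R$, we have $F(t)=O(e^{-t})$ on $E$. We normalize so that $|F(z)|\le e^{T|y|}$ on $\C$ and $|F(t)|\le e^{-t}$ on $E$. Let $M=9T+3$, and let $I=[r,r+\ell]\subset[1,\infty)$ satisfy $M\ell L\le r$, where $L=L(I)$. The Green function of $E\cap I$ is at least $L+\log2$ on $|z-r|=3\ell$, and at most $L$ on $I$. By the maximum principle in $D(r,3\ell)$, we have on $I$
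\[
\log|F|\le-r+(r+3T\ell)\frac{L}{L+\log2}\le3T\ell-\frac r{3L}\le-\ell .
\]
As $\ell\le r$, this gives $\int_It^{-2}\log|F(t)|\,dt\le-\ell^2/(4r^2)$. Since $|F|\le1$ on $\R$, Lemma \ref{carleman} shows that $\sum(\ell/r)^2<\infty$ for every disjoint family of such intervals.
\end{proof}

To prove the converse we build subharmonic functions, and pass to entire functions by means of two known theorems.

\begin{theorem}[{\cite[Theorem 4.4.4]{Hor}}]\label{hormander}
If $u$ is continuous and subharmonic in $\C$, there is an entire function $F\not\equiv0$ with $\int_\C|F|^2e^{-2u}(1+|z|^2)^{-3}\,dx\,dy<\infty$.
\end{theorem}

By the mean value inequality, this function satisfies
\begin{equation}\label{pointwise}
|F(z)|\le C\rho^{-1}(1+|z|)^3\exp\Big(\max_{\oD(z,\rho)}u\Big)\qquad(z\in\C,\ 0<\rho\le1).
\end{equation}

\begin{theorem}[Beurling--Malliavin \cite{BM1}; see also \cite{MNH}]\label{multiplier}
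If $\Omega:\R\to[0,\infty)$ is Lipschitz and $\int_\R\Omega(t)(1+t^2)^{-1}dt<\infty$, there is an entire function $F\not\equiv0$ of exponential type with $|F|\le e^{-\Omega}$ on $\R$.
\end{theorem}

We need two lemmas. The first one, a standard use of the Poisson integral, prescribes a slowly varying profile on the real axis.

\begin{lemma}\label{profile}
Let $\phi\in C^2(\R)$ be real and vanish on $(-\infty,1]$. Assume that $\phi'(t)$, $t\phi''(t)$ and $\int_1^t\phi(\xi)\xi^{-2}d\xi$ are bounded. Then there are a continuous subharmonic function $u$ on $\C$ and a constant $T$ such that $u(z)\le\phi(x)+T|y|$.
\end{lemma}

\begin{proof}
Put $v=\phi$ on $\R$ and
\[
v(z)=\frac{|y|}\pi\int_1^\infty\phi(t)\Big(\frac1{|t-z|^2}-\frac1{t^2}\Big)dt\qquad(y\ne0).
\]
This function is harmonic off $\R$. With $\rho=|z|$, the quantity $\pi(v(z)-\phi(x))/|y|$ equals
\begin{multline*}
\int_0^{3\rho}\frac{\phi(x+t)+\phi(x-t)-2\phi(x)}{t^2+y^2}\,dt-2\phi(x)\int_{3\rho}^\infty\frac{dt}{t^2+y^2}\\
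-\int_0^{x+3\rho}\frac{\phi(t)}{t^2}\,dt+\int_{x+3\rho}^\infty\phi(t)\Big(\frac1{|t-z|^2}-\frac1{t^2}\Big)dt .
\end{multline*}
Each of the four terms is bounded. In the first, the numerator is $O(t^2/|x|)$ for $t<|x|/2$; for $t\ge|x|/2$ it is $O(\rho)$ and the denominator is at least $\rho^2/4$. For the second, use $\phi(x)=O(\rho)$. The third is bounded by hypothesis. In the fourth, $t\ge2\rho$ and the integrand is $O(\rho/t^2)$.

Thus $|v(z)-\phi(x)|\le C|y|$. The function $u=v+(C+1)|y|$ is continuous, harmonic off $\R$, and lies between $\phi(x)+|y|$ and $\phi(x)+(2C+1)|y|$. Its mean over a circle of small radius $\eps$ centered at $x_0\in\R$ is at least $\phi(x_0)+2\eps/\pi-O(\eps^2)\ge u(x_0)$. So $u$ is subharmonic.
\end{proof}

The second lemma produces a function which is very negative near $E$ wherever $E$ has small capacity. For an interval $Y$, we denote by $Y^*$ the concentric interval of length $20|Y|$.

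\begin{lemma}\label{wells}
Let $(Y_j)$ be nondegenerate compact intervals such that $(Y_j^*)$ is locally finite. Let $m_j>0$ be such that $\sum_jm_j|Y_j|^{-1}\one_{Y_j^*}$ is bounded, and put $W=100\sum_jm_j\one_{Y_j^*}$. There are a continuous subharmonic function $u$ and a constant $T$ such that $u(z)\le W(x)+T|y|$ on $\C$ and
\[
u(z)\le W(x)+T|y|-m_jL(Y_j)\qquad\text{if }J_n\subset Y_j\text{ and }|z-\lambda_n|\le2e^{-\lambda_n}.
\]
\end{lemma}

\begin{proof}
Let $K\subset[-1/2,1/2]$ be a finite union of compact intervals and points, with $\capa K>0$. Put $k(z)=\log|z|+(1-|z|^2)/2$ for $|z|\le1$, and $k=0$ elsewhere. Then $k\le\min(0,\log|z|+1/2)$ and $\Delta k=2\pi\delta_0-2\cdot\one_{D(0,1)}$. Hence $k*\mu_K$ is continuous, nonpositive and supported in $D(0,2)$, and
\[
k*\mu_K\le g_K+\log\capa K+\tfrac12,\qquad\Delta(k*\mu_K)\ge-2\cdot\one_{D(0,2)} .
\]
Next let $h=3+y^2/16-x^2/32$. Define $b=(h-|y|)^+$ for $|y|\le8$, and $b=0$ elsewhere. Since $y^2/16\le|y|/2$ for $|y|\le8$, we have $0\le b\le3$, and $b$ is supported in $(-10,10)\times[-6,6]$. The function $b+|y|$ equals $\max(h,|y|)$ for $|y|<8$ and $|y|$ for $|y|>6$. As $\Delta h=1/16$, it is subharmonic. It equals $h$ on $D(0,2)$. Writing $\nu$ for length measure on $\R$, so that $\Delta|y|=2\nu$, we obtain $\Delta b\ge\frac1{16}\one_{D(0,2)}-2\nu|_{[-10,10]}$.

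Consequently $p=k*\mu_K+32b$ is continuous, vanishes for $|x|\ge10$, and satisfies $p\le96$ and $\Delta p\ge-64\nu|_{[-10,10]}$. If $J\subset K$ is a nondegenerate interval and $z$ is within $2|J|$ of its left endpoint, then $g_K(z)\le g_J(z)\le\log12$ by \eqref{green}. So $p(z)\le100+\log\capa K$ for such $z$.

Transport this construction by the increasing affine map of $[-1/2,1/2]$ onto $Y_j$, with $K$ corresponding to $E\cap Y_j$, and call the result $p_j$. If $L(Y_j)=\infty$, put $p_j=0$; then $Y_j$ contains no $J_n$. We have $\Delta p_j\ge-64|Y_j|^{-1}\nu|_{Y_j^*}$. Therefore $u=\sum_jm_jp_j+T|y|$ is subharmonic for large $T$, and it has the required bounds.
\end{proof}

We can now show that Proposition \ref{unique} is sharp.

\begin{proposition}\label{construct}
Let $A>0$. Assume either
\begin{enumerate}[\rm(a)]
\item $w>0$ and $\gamma(\lambda)<w/(w+A)$, or
\item $w=0$ and {\rm(BM)} fails.
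\end{enumerate}
Then there are $F\in\mathcal E_w$, radii $\rho_n\in(0,1]$ and a constant $C$ such that
\begin{equation}\label{small}
|F(z)|\le C\rho_ne^{-A\lambda_n}\qquad(n\ge1,\ |z-\lambda_n|\le\rho_n).
\end{equation}
In case {\rm(b)} we can take $F\in L^2(\R)$.
\end{proposition}

\begin{proof}
It is enough to obtain \eqref{small} for large $n$.

\smallskip
\noindent\emph{Case} (a). Choose $\eps>0$ and $d$ with $\gamma(\lambda)<d<(w-2\eps)/(w+A)$. For $q=1+\delta\le21/20$ we have
\[
I_j^*\subset[(1-10\delta)q^j,(1+11\delta)q^j]\subset[q^j/2,2q^j].
\]
By the first inclusion, a point lies in at most $N_0$ of the $I_j^*$, where $N_0$ is an absolute constant. Put $\kappa=\eps/(300N_0)$ and $\Theta=(w+A+2)/\kappa$. Then fix $q\le21/20$ such that $H=H(q,\Theta)$ satisfies $d^*(H)<d$.

Apply Lemma \ref{wells} to the intervals $I_j$, $j\notin H$, with $m_j=\kappa q^{j+1}$. Then $W(x)\le\eps x^+$, and we get a subharmonic function $u_1\le\eps x^++T|y|$ such that
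\begin{equation}\label{deep}
u_1(z)\le\eps x^++T|y|-(w+A+2)\lambda_n\quad\text{if }J_n\subset I_j,\ j\notin H,\ |z-\lambda_n|\le2e^{-\lambda_n}.
\end{equation}

Choose $N$ such that any $N$ consecutive integers include at most $dN$ elements of $H$. Since $1-d>(A+2\eps)/(w+A)$, there is a smooth $\eta:\R\to[0,1]$, compactly supported in $(0,1)$, with $(1-d)\int\eta\ge(A+2\eps)/(w+A)$. Hence we can choose $c_j\in[0,1]$ such that
\[
\psi(\xi)=-(A+2\eps)+(w+A)\sum_{j\ge0,\ j\notin H}c_j\,\eta(\xi-j)
\]
has integral zero on each interval $[kN,(k+1)N]$, $k\ge0$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set $\phi(t)=\chi(t)\,t\,\psi(\log t/\log q)$ for $t>1$, and $\phi(t)=0$ otherwise. The functions $\psi$, $\psi'$, $\psi''$ and $\int_0^\xi\psi$ are bounded on $[0,\infty)$, so Lemma \ref{profile} gives a subharmonic function $u_2\le\phi(x)+T|y|$. Note that $\phi(t)\le(w-2\eps)t^+$.

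Apply Theorem \ref{hormander} to $u=u_1+u_2$, and multiply the resulting function by $e^{\eps z/2}$. Since $(1+|z|)^3\le Ce^{\eps|z|/2}$, we obtain from \eqref{pointwise} an entire function $F\not\equiv0$ with
\begin{equation}\label{pointwise2}
|F(z)|\le C\rho^{-1}\exp\Big(\eps x^++\eps|y|+\max_{\oD(z,\rho)}u\Big)\qquad(0<\rho\le1).
\end{equation}
As $u\le(w-\eps)x^++T|y|$, taking $\rho=1$ shows that $F\in\mathcal E_w$.

Let $n$ be large. If $\phi(t)=-(A+2\eps)t$ on $[\lambda_n-2,\lambda_n+2]$, then $u\le C-(A+\eps)\lambda_n$ on $\oD(\lambda_n,2)$, and \eqref{pointwise2} gives \eqref{small} with $\rho_n=1$. Otherwise $\lambda_n$ is within distance $2$ of the support of $t\mapsto\eta(\log t/\log q-j)$ for some $j\notin H$. The distance from this support to the endpoints of $I_j$ is a fixed positive multiple of $q^j$, so $J_n\subset I_j$. By \eqref{deep}, $u\le C-(A+2+\eps)\lambda_n$ on $\oD(\lambda_n,2e^{-\lambda_n})$. Now \eqref{pointwise2} gives \eqref{small} with $\rho_n=e^{-\lambda_n}$.

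\smallskip
\noindent\emph{Case} (b). We use a covering argument of the kind familiar from Beurling--Malliavin theory. Let $M\ge1000$ be a value for which (BM) fails. Let $\mathcal F$ be the family of intervals $I=[r,r+\ell]\subset[1,\infty)$ with $M\ell L(I)\le r$; they satisfy $\ell\le r/1000$. Define
\[
\Omega(t)=\sup\Big(\{2\}\cup\big\{2|I|-\tfrac1{100}\dist(t,I):I\in\mathcal F\big\}\Big).
\]
Then $2\le\Omega(t)\le\max(2,t/100)$, and $\Omega$ is $\frac1{100}$-Lipschitz.

We claim that $\int_\R\Omega(t)(1+t^2)^{-1}dt<\infty$. For each $m\ge0$, apply Vitali's covering lemma to the members of $\mathcal F$ with left endpoint in $[2^m,2^{m+1})$. This gives $\mathcal F'\subset\mathcal F$ such that each $I\in\mathcal F$ meets some $I'=[r',r'+\ell']\in\mathcal F'$ with $|I|\le2\ell'$. Separating even and odd $m$ splits $\mathcal F'$ into two disjoint families, so $\sum_{\mathcal F'}(\ell'/r')^2<\infty$. For $I$ and $I'$ as above,
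\[
2|I|-\tfrac1{100}\dist(t,I)\le\big(5\ell'-\tfrac1{100}\dist(t,I')\big)^+ .
\]
The right side is at most $5\ell'$ and is supported in an interval of length $1001\ell'$ contained in $[r'/2,\infty)$. Summing over $\mathcal F'$ proves the claim. Since $\Omega$ is Lipschitz, the claim also implies $\Omega(t)=o(t)$ as $t\to+\infty$.

Put $t_0=1$, $t_{j+1}=t_j+\Omega(t_j)/2$ and $Y_j=[t_j,t_j+\Omega(t_j)]$. We have $Y_j\notin\mathcal F$, for otherwise $\Omega(t_j)\ge2|Y_j|=2\Omega(t_j)$. Thus $M|Y_j|L(Y_j)>t_j$. If $t_j\le\lambda_n\le t_{j+1}$, then $J_n\subset Y_j$ and $\lambda_n\le2t_j$. If $t\in Y_j^*$, then $|t-t_j|\le11\Omega(t_j)$, so $\Omega(t_j)/\Omega(t)\in[2/3,3/2]$. The corresponding points $t_j$ are $\Omega(t)/3$-separated and lie within $17\Omega(t)$ of $t$. Hence the $Y_j^*$ have bounded overlap.

Apply Lemma \ref{wells} with $m_j=2(A+3)M|Y_j|$. Then $W\le C_1\Omega$ for some $C_1$, and $m_jL(Y_j)\ge(A+3)\lambda_n$ when $t_j\le\lambda_n\le t_{j+1}$. By \eqref{pointwise} and $\Omega(t)=o(t)$, we get an entire function $F_1\not\equiv0$ such that
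\[
|F_1(z)|\le C(1+|z|)^3e^{C_1\Omega(x)+T|y|}\ \text{ on }\C,\qquad|F_1|\le Ce^{-(A+1)\lambda_n}\ \text{ on }\oD(\lambda_n,e^{-\lambda_n}).
\]
Let $F_2$ be given by Theorem \ref{multiplier} for the weight $C_1\Omega(t)+4\log(1+|t|)$, and put $F=F_1F_2$. Then $F$ has exponential type and $|F(t)|\le C/(1+|t|)$ on $\R$. By the Phragm\'en--Lindel\"of principle, $F\in\mathcal E_0$ and $F_2$ is bounded on $\{|y|\le1\}$. This gives \eqref{small} with $\rho_n=e^{-\lambda_n}$.
\end{proof}

\subsection{The existence theorems}

We now come to Dirichlet series. In the next statement $\alpha/\infty=0$.

\begin{theorem}\label{main}
Let $\lambda$ be any frequency, and let $0\le\alpha\le\beta\le\infty$ with $\alpha$ finite. Put $S=\{s\in\C:-\beta\le\Re(s)\le-\alpha\}$. Let $S'$ be the interior of $S$ if $\alpha<\beta$, and $S'=S$ if $\alpha=\beta$. The following are equivalent.
\begin{enumerate}[\rm(i)]
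\item Either $\alpha<\beta$ and $\gamma(\lambda)\ge1-\alpha/\beta$, or $\alpha=\beta$ and {\rm(BM)} holds.
\item For every compact $K\subset S$ with connected complement, $g\in A(K)$, $f\in\Da$ and $\sigma,\eps>0$, there is a Dirichlet polynomial $h$ with frequency $\lambda$ such that $\sup_K|h-g|<\eps$ and $\|h-f\|_\sigma<\eps$.
\item The series universal on $S$ form a dense $G_\delta$ subset of $\Da$.
\item Some series with frequency $\lambda$, convergent (not necessarily absolutely) in $\C_+$, is universal on $S'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). We use the duality argument of \cite{ABGM,Mou}. Let $B$ be the set of Dirichlet polynomials $p$ with $\|p\|_\sigma<\eps/2$. It suffices to show that $B$ is dense in $A(K)$. Indeed, we can then take $h=D_N(f)+p$, where $\|f-D_N(f)\|_\sigma<\eps/2$ and $p\in B$ approximates $g-D_N(f)$.

Suppose that $B$ is not dense. Since $B$ is absolutely convex, the Hahn--Banach theorem gives a complex measure $\mu$ on $K$ which defines a nonzero functional on $A(K)$, bounded on $B$. Put
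\[
F(z)=\int_Ke^{-z(s+\alpha)}\,d\mu(s).
\]
By Mergelyan's theorem $\mu$ does not annihilate all polynomials, so $F\not\equiv0$. Choose a finite $\beta'\in[\alpha,\beta]$ with $K\subset\{\Re(s)\ge-\beta'\}$. Then $F\in\mathcal E_{\beta'-\alpha}$. Testing $\mu$ on $\frac\eps4e^{\lambda_n(\sigma-s)}\in B$ shows that $F(\lambda_n)=O(e^{-(\alpha+\sigma)\lambda_n})$. By Proposition \ref{unique}, if $\alpha<\beta$ then
\[
\gamma(\lambda)\le\frac{\beta'-\alpha}{\beta'+\sigma}<1-\frac\alpha\beta,
\]
and if $\alpha=\beta$ then (BM) fails. Both conclusions contradict (i).

(ii)$\Rightarrow$(iii). This is the usual category argument \cite{BGNP}. Let $K_m=S\cap\{|\Re(s)|\le\alpha+m,\ |\Im(s)|\le m\}$. By Mergelyan's theorem, the set of series universal on $S$ is the intersection of the sets
\[
\bigcup_{N\ge k}\Big\{f\in\Da:\sup_{K_m}|D_N(f)-P|<1/k\Big\},
\]
where $k,m\ge1$ and $P$ runs over the polynomials with coefficients in $\mathbb Q+i\mathbb Q$. These sets are open. They are dense by (ii), since $D_N(h)=h$ for a Dirichlet polynomial $h$ and large $N$. Baire's theorem gives (iii).

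(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i). Suppose that (i) fails. If $\alpha<\beta$, choose $\alpha<\alpha'<\beta'<\beta$ and $\sigma>0$ with $\gamma(\lambda)<(\beta'-\alpha')/(\beta'+2\sigma)$. If $\alpha=\beta$, put $\alpha'=\beta'=\alpha$ and $\sigma=1$. Let $F$ be given by Proposition \ref{construct} with $w=\beta'-\alpha'$ and $A=\alpha'+2\sigma$. We claim that there is a complex measure $\mu$ on a compact rectangle or segment $K\subset S'$ such that
\[
e^{\alpha'z}F(z)=\int_Ke^{-zs}\,d\mu(s).
\]
If $\alpha=\beta$, this is the Paley--Wiener theorem. If $\alpha<\beta$, the left side is $O(e^{\max(\alpha'x,\beta'x)+T|y|})$, so its Borel transform is holomorphic outside $[\alpha',\beta']\times[-T,T]$. The claim then follows from P\'olya's representation \cite[Chapter 5]{Boas}, with the boundary of a slightly larger rectangle as contour.

The function $G(z)=e^{(\alpha'+\sigma)z}F(z)$ satisfies $|G|\le C\rho_ne^{-\sigma\lambda_n}$ on $\oD(\lambda_n,\rho_n)$. Let $\ell_n=\lambda_{n+1}-\lambda_n$. We have
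\begin{equation}\label{variation}
|G(\lambda_{n+1})-G(\lambda_n)|\le C\min(\ell_n,1)\,e^{-\sigma\lambda_n}.
\end{equation}
Indeed, if $\ell_n\le\frac12\max(\rho_n,\rho_{n+1})$, this follows from Cauchy's estimate for $G'$ in the larger of the two discs. Otherwise $\rho_n+\rho_{n+1}\le4\min(\ell_n,1)$, and we bound the two values separately. The right side of \eqref{variation} is summable, because $\sum_{m\le\lambda_n<m+1}\min(\ell_n,1)\le2$ for every $m$.

Let $f=\sum a_ne^{-\lambda_ns}$ converge in $\C_+$. The series $\sum a_ne^{-\sigma\lambda_n}$ converges and $(G(\lambda_n))$ has bounded variation. By Abel summation, the sequence
\[
\int_KD_N(f)\,d\mu=\sum_{n\le N}a_ne^{-\sigma\lambda_n}G(\lambda_n)
\]
is bounded. But $\mu$ defines a nonzero functional on $A(K)$, since $F\not\equiv0$. So the $D_N(f)$ are not dense in $A(K)$, and (iv) fails.
\end{proof}

For the half-plane we obtain the characterization announced in the introduction.

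\begin{theorem}\label{halfplane}
For any frequency $\lambda$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item Condition \eqref{C} holds.
\item Some series in $\Da$ is universal on $\overline{\C_-}$.
\item The series universal on $\overline{\C_-}$ form a dense $G_\delta$ subset of $\Da$.
\item For some $\beta>0$, a series with frequency $\lambda$ converges in $\C_+$ and is universal on $\{-\beta<\Re(s)<0\}$.
\item For some $c\in\R$, a series with frequency $\lambda$ converges at some point and is universal on $\{\Re(s)<c\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{Cgamma}, (i) means that $\gamma(\lambda)=1$. Theorem \ref{main} with $\alpha=0$ and $\beta=\infty$ gives (i)$\Rightarrow$(iii). Clearly (iii) implies (ii), which implies (iv) and (v). Theorem \ref{main} with $\alpha=0$ gives (iv)$\Rightarrow$(i). Finally, a series which converges at a point converges in the open half-plane to its right. After a translation, a series as in (v) thus converges in $\C_+$ and is universal on $\{\Re(s)<-\alpha\}$ for some $\alpha\ge0$. Theorem \ref{main} with $\beta=\infty$ gives $\gamma(\lambda)=1$.
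\end{proof}

\section{Examples and consequences}\label{applications}

\subsection{Examples}\label{ex}

The conditions are easy to check by means of the following estimate. We write $\Lambda=\{\lambda_n:n\ge1\}$.

\begin{lemma}\label{energy}
Let $|I|=\ell$. Suppose that $E\cap I$ contains $N\ge2$ intervals of length $\rho$ whose left endpoints are at mutual distances at least $h\ge2\rho$. Then
\[
L(I)\le\frac1N\log\frac{4\ell}\rho+2\log\frac{2e\ell}{Nh}.
\]
\end{lemma}

\begin{proof}
The number $L(I)$ is at most the energy, for the kernel $\log(\ell/|t-t'|)$, of the average of the equilibrium measures of the $N$ intervals. The diagonal terms contribute $N^{-1}\log(4\ell/\rho)$. The $i$th and $k$th intervals from the left are at distance at least $|i-k|h/2$, and $Nh\le2\ell$. So the other terms contribute at most $\frac2N\sum_{k=1}^N\log\frac{2\ell}{kh}$. We conclude with $N!\ge(N/e)^N$.
\end{proof}

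\begin{corollary}\label{simple}
Let $\lambda$ be a frequency.
\begin{enumerate}[\rm(a)]
\item If $\limsup_{r\to\infty}|(\Lambda+[0,h])\cap[0,r]|/r=1$ for every $h>0$, then \eqref{C} holds. This is the case when $\lambda_{n+1}-\lambda_n\to0$.
\item If $n=O(\lambda_n)$, then $\gamma(\lambda)=0$.
\end{enumerate}
In particular, if $\lambda_{n+1}-\lambda_n$ has a limit in $[0,\infty]$, then \eqref{C} holds if and only if the limit is $0$.
\end{corollary}

\begin{proof}
(a) Fix $q\in(1,2]$ and let $h=q-1$. There are arbitrarily long runs of arbitrarily large $j$ for which $\Lambda+[0,h]$ covers at least half of $I_j$. For such a $j$, put $r=q^j$ and take a maximal $h$-separated subset of $\Lambda\cap[r,qr-1]$. Its cardinality $N$ satisfies $3Nh+2\ge hr/2$, so $N\ge r/7$ for large $j$. Lemma \ref{energy} with $\rho=e^{-2r}$ gives $L(I_j)\le25$ for large $j$ in these runs. Hence $\gamma(\lambda)=1$.

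(b) The function $z\prod_{\lambda_n>0}(1-z^2/\lambda_n^2)$ has exponential type and vanishes on $\Lambda$. For large $\tau$, its product with $e^{\tau z}$ belongs to $\mathcal E_{2\tau}$. Apply Proposition \ref{unique} and let $A\to\infty$.
\end{proof}

\begin{examples}
Given a union $V$ of intervals, let $\lambda$ enumerate the numbers $\log n$ which belong to $V$. Thus we consider ordinary Dirichlet series with prescribed support. Since $\log(n+1)\le\log n+1/n$, the set $E$ agrees with $V$ except within $O(e^{-t})$ of the endpoints $t$ of these intervals.
\begin{enumerate}[(a)]
\item If $V=\bigcup_k[r_k,kr_k]$ with $r_{k+1}\ge k^2r_k>0$, then \eqref{C} holds by Corollary \ref{simple}, although $\limsup\lambda_{n+1}/\lambda_n=\infty$.
\item If $V=\bigcup_k[k,k+e^{-\sqrt k}]$, then $\dist(\lambda_n,\mathbb N)\to0$. Yet Lemma \ref{energy}, with $h=1$, $N\sim|I_j|$ and $\rho=\frac12\exp(-q^{(j+1)/2})$, gives $L(I_j)\le4$ for large $j$. So \eqref{C} holds.
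\item If $V=\bigcup_k[k,k+e^{-k/2}]$, the gaps are bounded and the counting function grows exponentially. However $\sin(\pi\lambda_n)=O(e^{-\lambda_n/2})$, so (BM) fails by Proposition \ref{unique}. No series in $\Da$ is universal even on one vertical line.
\item Let $V=\bigcup_k[e^k,e^{k+d}]$ with $0<d<1$. Among the roughly $1/\log q$ intervals $I_j$ meeting $[e^k,e^{k+1}]$, with $k$ large, all but a bounded number are contained in $E$ or disjoint from it. Hence $\gamma(\lambda)=d$, and universal series exist on $\{-\beta\le\Re(s)\le-\alpha\}$, $\alpha<\beta$, exactly when $\alpha\ge(1-d)\beta$.
\item If $V=\bigcup_{k\ge1}[e^k,e^k(1+k^{-1/2})]$, the same count gives $\gamma(\lambda)=0$, while (BM) holds because $\sum1/k=\infty$. Universal series exist on every vertical line in $\overline{\C_-}$, but on no strip of positive width.
\end{enumerate}
\end{examples}

\subsection{Riesz typical means}

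For real $k\ge0$, the typical means of order $k$ are
\[
R_N^k(f)(s)=\sum_{n\le N}\Big(1-\frac{\lambda_n}{\lambda_{N+1}}\Big)^ka_ne^{-\lambda_ns}.
\]
It is shown in \cite[Theorem 3.3]{Mou} that universality on $\overline{\C_-}$ passes from the partial sums to the means of integer order. One may ask whether the means can be universal for frequencies for which the partial sums cannot. The answer is no.

\begin{corollary}
For every real $k\ge0$, Theorems \ref{main} and \ref{halfplane} remain true when universality is defined with $R_N^k(f)$ in place of $D_N(f)$.
\end{corollary}

\begin{proof}
Partial sums enter the proof of Theorem \ref{main} at two places. For (ii)$\Rightarrow$(iii), it is enough that $R_N^k$ is continuous and that $R_N^k(h)\to h$ locally uniformly for every Dirichlet polynomial $h$. For (iv)$\Rightarrow$(i), note that $R_N^k(f)$ is a convex combination of $0,D_1(f),\dots,D_N(f)$. Hence $\int_KR_N^k(f)\,d\mu$ is also bounded.
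\end{proof}

\subsection{Restricted universality}

Following work of Kahane and Melas on Taylor series \cite{KM}, Mouze \cite[Theorem 3.8]{Mou} constructed series which are universal on a strip and diverge almost everywhere to its left, assuming $\lambda_{n+1}-\lambda_n\to0$. We show that \eqref{C} is the exact condition here as well. As in \cite{Mou}, we first pass to a sparser frequency, but the selection has to be made differently.

\begin{lemma}\label{sparse}
If $\gamma(\lambda)=1$, then $\lambda$ has a subsequence $\lambda'$ with $\gamma(\lambda')=1$ and $n\le(\lambda_n'+1)^2$ for all $n$.
\end{lemma}

\begin{proof}
For $m\ge0$ let $\Lambda_m=\Lambda\cap[m,m+1)$. If $\#\Lambda_m\le m+1$, put $\Lambda_m'=\Lambda_m$. Otherwise let $\Lambda_m'$ consist of $m+1$ points of $\Lambda_m$ whose Vandermonde determinant has maximal modulus. Their Lagrange basis polynomials are then bounded by $1$ on $\Lambda_m$. In both cases, $\max_{\Lambda_m}|P|\le(m+1)\max_{\Lambda_m'}|P|$ for polynomials $P$ of degree at most $m$, provided $\Lambda_m$ is nonempty. Let $\lambda'$ enumerate $\bigcup_m\Lambda_m'$. The bound on $n$ is clear.

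If $\gamma(\lambda')<1$, Proposition \ref{construct} gives $w,A>0$ and $F\in\mathcal E_w$ with $F(\lambda_n')=O(e^{-A\lambda_n'})$. Write $|F(z)|\le Ce^{\tau|z|}$. For $m\ge2$, Cauchy's estimates on $D(m,m)$ show that the Taylor polynomial of $F$ of degree $m$ at $m$ differs from $F$ by at most $Ce^{2\tau m}m^{-m}$ on $[m,m+1]$. Therefore
\[
\max_{\Lambda_m}|F|\le(m+1)\max_{\Lambda_m'}|F|+C(m+2)e^{2\tau m}m^{-m}=O(e^{-Am/2}).
\]
Proposition \ref{unique} now gives $\gamma(\lambda)<1$, a contradiction.
\end{proof}

\begin{theorem}
Let $\lambda$ be a frequency and $0<\beta<\infty$. Condition \eqref{C} holds if and only if there is $f\in\Da$, universal on $\{-\beta\le\Re(s)\le0\}$, such that $D_N(f)(s)\to\infty$ for almost every $s$ in $\{\Re(s)<-\beta\}$.
\end{theorem}

\begin{proof}
Theorem \ref{halfplane} shows that \eqref{C} is necessary. For the converse we use a random form of the perturbation argument of \cite{KM,Mou}. Inserting zero coefficients only repeats partial sums, so by Lemma \ref{sparse} we may assume that $n\le(\lambda_n+1)^2$. Let $f_0\in\Da$ be universal on $\overline{\C_-}$, and let $(\xi_n)$ be independent and uniformly distributed in the unit disc. The series
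\[
h(s)=\sum_{n\ge1}n^{-2}\xi_ne^{-\beta\lambda_n}e^{-\lambda_ns}
\]
converges normally on $\{\Re(s)\ge-\beta\}$. Hence $f=f_0+h$ belongs to $\Da$. It is universal on the strip, because a subsequence of $(D_N(f_0))$ tending to $g-h$ on $K$ gives a subsequence of $(D_N(f))$ tending to $g$.

Fix $s$ with $\Re(s)=-\beta-t$, where $t>0$. Conditionally on $\xi_1,\dots,\xi_{N-1}$, the value $D_N(f)(s)$ is uniformly distributed in a disc of radius $N^{-2}e^{t\lambda_N}$. So the probability that $|D_N(f)(s)|\le N$ is at most $N^6e^{-2t\lambda_N}$. This is summable, since $\lambda_N\ge\sqrt N-1$. By the Borel--Cantelli lemma, $D_N(f)(s)\to\infty$ almost surely. By Fubini's theorem, almost surely this holds for almost every $s$ with $\Re(s)<-\beta$.
\end{proof}

\end{document}
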